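\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false,linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Li}{Li}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rf}{\mathcal{F}}
\newcommand{\qY}{\mathsf{Y}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}
\title{A trace formula for quantum Y-seed mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

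\begin{abstract}
Mizuno expressed $\det(I-K)$, where $K$ is the logarithmic Jacobian matrix of a fully mutated mutation sequence, in terms of Neumann--Zagier matrices. We extend his formula to all orders in the Planck constant and to all mutation sequences: the graded trace of the quantum cluster transformation is an explicit formal Gaussian integral built from weighted Neumann--Zagier matrices. For mutation loops this integral splits into two series of Dimofte--Garoufalidis type. We prove that one such series, suitably normalized, is already an invariant of the classical cluster transformation. As an application, we obtain conjugacy invariants of mutation loops and compute them to all orders for loops of finite order.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The coefficients in the cluster algebras of Fomin and Zelevinsky~\cite{FZ1,FZ4} evolve by birational maps called \emph{Y-seed mutations}, and a composite of these maps is a \emph{cluster transformation}. Mizuno~\cite{Miz} found that one value of the characteristic polynomial of its Jacobian matrix can be read from a combinatorial network. Cluster transformations also have a quantization, due to Fock and Goncharov~\cite{FG}, of which the Jacobian matrix is the lowest Taylor coefficient. In this paper we extend Mizuno's formula to the whole Taylor expansion.

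Let $B$ be an $n\times n$ integer matrix, and let $D=\diag(d_1,\dots,d_n)$ be a diagonal matrix of positive integers such that $\Omega=DB$ is skew-symmetric. A \emph{mutation sequence} $\gamma=(B,m,\nu)$ consists of mutations at $m_1,\dots,m_T$ followed by a permutation $\nu$. Let $Y(t)$ be the tuple obtained from $y=(y_1,\dots,y_n)$ after $t$ mutations, and let $\mu_\gamma=(\mu_1,\dots,\mu_n)=\nu(Y(T))$ be the cluster transformation. Put
\[
K_\gamma=\Bigl(\frac{\partial\log\mu_i}{\partial\log y_j}\Bigr)_{i,j},\qquad
z_{t,+}=\frac{Y_{m_t}(t-1)}{1+Y_{m_t}(t-1)},\qquad z_{t,-}=1-z_{t,+},
\]
and $Z_\pm=\diag(z_{1,\pm},\dots,z_{T,\pm})$. The sequence is \emph{fully mutated} if every cycle of $\nu$ contains some $m_t$. Under this hypothesis, \cite[Theorem 4.2]{Miz} states that
\begin{equation}\label{eq:mizuno}
\det(I-K_\gamma)=\det(A_+Z_-+A_-Z_+),
\end{equation}
where $A_\pm$ are the Neumann--Zagier matrices of $\gamma$.

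We first describe what replaces the left-hand side. Write the initial quantum Y-variables as $y_ie^{x_i}$, where $[x_i,x_j]=-\hbar\Omega_{ij}$. The final quantum Y-variables then have the form $\mu_i(y)e^{\varphi_\gamma(x_i)}$, where $\varphi_\gamma(x)=K_\gamma x+\cdots$. If monomials are identified with symmetrized products, the homomorphism $\varphi_\gamma$ becomes an operator on $\Q(y)[[x,\hbar]]$. We call it the \emph{quantum Jacobian}. Its graded trace is
\begin{equation}\label{eq:trace def}
\Tr_s\varphi_\gamma=\sum_{a\in\Z_{\ge0}^n}s^{|a|}\,[x^a]\,\varphi_\gamma(x^a)=\frac1{\det(I-sK_\gamma)}+O(\hbar),
\end{equation}
where $[x^a]$ extracts the coefficient of $x^a$.

For the right-hand side we use $T\times T$ matrices $A_\pm(s)$ over $\Z[s]$ that refine $A_\pm$ (Definition~\ref{def:NZ}). Put
\begin{equation}\label{eq:Delta Pi}
\begin{aligned}
\Delta_\gamma(s)&=A_+(s)Z_-+A_-(s)Z_+,\\
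\Pi_\gamma(s)&=\Delta_\gamma(s)^{-1}\bigl(A_+(s)-A_-(s)\bigr)\diag(d_{m_1},\dots,d_{m_T}).
\end{aligned}
\end{equation}
Let $\chi_\gamma(s)=\prod_c(1-s^{|c|})$, where $c$ runs over the cycles of $\nu$ containing no $m_t$. Define polynomials $f_k(z)$ and numbers $\beta_j$ by
\[
f_2=z,\qquad f_{k+1}=z(1-z)f_k',\qquad \frac{w/2}{\sinh(w/2)}=\sum_{j\ge0}\beta_jw^{2j}=1-\frac{w^2}{24}+\cdots.
\]
With $h_t=d_{m_t}\hbar$, the $t$-th mutation contributes the series
\begin{equation}\label{eq:psi}
\psi_t(u)=\exp\Biggl(\sum_{\substack{j,k\ge0\\4j+k\ge3}}\beta_j\,h_t^{2j-1}f_{2j+k}(z_{t,+})\frac{u^k}{k!}\Biggr).
\end{equation}
This is the expansion of a quantum dilogarithm with its Gaussian part removed.

\begin{theorem}[Theorem~\ref{thm:trace}]\label{intro:trace}
For every mutation sequence $\gamma$,
\begin{equation}\label{eq:main}
\Tr_s\varphi_\gamma=\frac{1}{\chi_\gamma(s)\det\Delta_\gamma(s)}\,
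e^{\frac\hbar2(\partial_u+\partial_v)^\tp\Pi_\gamma(s)(\partial_u-\partial_v)}\prod_{t=1}^T\frac{\psi_t(u_t)}{\psi_t(v_t)}\bigg|_{u=v=0}.
\end{equation}
\end{theorem}

The coefficient of $\hbar^0$ in \eqref{eq:main} gives $\det(I-sK_\gamma)=\chi_\gamma(s)\det\Delta_\gamma(s)$. Formula \eqref{eq:mizuno} is the case of this identity in which $s=1$ and $\gamma$ is fully mutated.

Mizuno deduced from \eqref{eq:mizuno} that its right-hand side depends only on $\mu_\gamma$ \cite[Corollary 4.4]{Miz}. Since quantum and classical mutations have the same periods, this also holds for \eqref{eq:main}. A finer question is whether it holds for the ``half''
\begin{equation}\label{eq:Phi}
\Phi_\gamma(y,s,\hbar)=e^{\frac\hbar2\partial_u^\tp\Pi_\gamma(s)\partial_u}\prod_{t=1}^T\psi_t(u_t)\bigg|_{u=0}\in1+\hbar\,\Q(y,s)[[\hbar]].
\end{equation}
The answer is yes, up to an explicit factor. Let $N_\gamma$ be the sum of $d_{m_t}$ over the mutations of negative tropical sign, and let $F_1,\dots,F_n$ be the $F$-polynomials of the final seed.

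\begin{theorem}[Theorem~\ref{thm:invariance} and Proposition~\ref{prop:poles}]\label{intro:invariance}
Let $\gamma$ and $\gamma'$ be mutation sequences starting from the same $(B,D)$. If $\mu_\gamma=\mu_{\gamma'}$, then
\[
e^{N_\gamma\hbar/24}\,\Phi_\gamma=e^{N_{\gamma'}\hbar/24}\,\Phi_{\gamma'}.
\]
The coefficient of $\hbar^j$ in $\Phi_\gamma$ belongs to $\det(I-sK_\gamma)^{-3j}\,\Q[s,y^{\pm1},F_1^{-1},\dots,F_n^{-1}]$.
\end{theorem}

For example, put $P=(\Pi_\gamma+\Pi_\gamma^\tp)/2$ and $a_t=z_{t,+}z_{t,-}/d_{m_t}$. The coefficient of $\hbar$ in $\Phi_\gamma$ is
\begin{equation}\label{eq:two loop}
\sum_t\Bigl(\frac{a_t(z_{t,-}-z_{t,+})P_{tt}^2}{8}-\frac{d_{m_t}z_{t,+}}{24}\Bigr)+\sum_{t,r}a_ta_r\Bigl(\frac{P_{tt}P_{tr}P_{rr}}8+\frac{P_{tr}^3}{12}\Bigr).
\end{equation}
Adding $N_\gamma/24$ gives the first invariant after the determinant. Example~\ref{ex:A2} evaluates it on the two sides of the pentagon relation.

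We apply these results to mutation loops. There $K_\gamma$ preserves the image $L$ of $\Omega$, and only its restriction to $L$ matters. We can therefore treat loops on punctured surfaces for which both sides of \eqref{eq:mizuno} vanish. Call a point $\eta\in(\CC^\times)^n$ \emph{admissible} for $\gamma$ if no $F_i$ vanishes at $\eta$. Call it \emph{nondegenerate} if, in addition, $\det(I-K_\gamma(\eta)|_L)\neq0$.

\begin{theorem}[Corollary~\ref{cor:factor} and Theorem~\ref{thm:loops}]\label{intro:loops}
Let $\gamma$ be a mutation loop with a nondegenerate fixed point $\eta$.
\begin{enumerate}
\item At $s=1$, the series $\det(I-sK_\gamma)\Tr_s\varphi_\gamma$ equals $\Phi_\gamma(y,1,\hbar)\Phi_\gamma(y,1,-\hbar)$.
\item Up to an integer power of $e^{\hbar/24}$, the series $\Phi_\gamma(\eta,1,\hbar)$ is invariant under conjugations of $(\mu_\gamma,\eta)$ for which the fixed point is admissible.
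\item If $\mu_\gamma^M=\id$ for some $M\ge1$, then $\Phi_\gamma(\eta,1,\hbar)=\exp\bigl(-N_{\gamma^M}\hbar/(24M)\bigr)$.
\end{enumerate}
\end{theorem}

We now compare with earlier work. The series \eqref{eq:Phi} is modeled on the one that Dimofte and Garoufalidis~\cite{DG} attach to an ideal triangulation. Their one-loop determinant was identified with a Reidemeister torsion by Dunfield, Garoufalidis and Yoon~\cite{DGY} for layered triangulations, through the characteristic polynomial of a Jacobian matrix, and by Ming and Wu~\cite{MW} for general cusped hyperbolic manifolds. Neumann--Zagier matrices with a parameter are due to Mizuno~\cite{Miz2} for mutation loops and to Garoufalidis and Yoon~\cite{GY1} for triangulations, and the analogue of $\Pi_\gamma(s)$ appears in~\cite{GY2}. Ishibashi and Terashima~\cite{IT} study sums of powers of \eqref{eq:mizuno} over fixed points, with a one-parameter refinement. Thus the order $\hbar^0$ of \eqref{eq:main} is close to known results, and our contribution lies in the higher orders.

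In physics, traces of products of quantum dilogarithms were written as integrals by Terashima and Yamazaki~\cite{TY}. Romo~\cite{Romo} expanded such integrals and expected the higher coefficients to give invariants. Related $q$-series were introduced by Kato and Terashima~\cite{KT}. For 3-manifolds, Garoufalidis, Storzer and Wheeler~\cite{GSW} proved invariance to all orders by checking the Pachner move, which corresponds to the pentagon relation. This does not suffice for Theorem~\ref{intro:invariance}, because relations among mutations need not be generated by squares and pentagons, even for quivers~\cite{KY}. We instead characterize a product of the $\psi_t$ by its adjoint action, a differential equation in $y$, and its limit as $y\to0$. The use of the principal extension and of tropical signs to fix a scalar follows the treatment of quantum dilogarithm identities in~\cite{Keller,KN}.

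All series in this paper are formal. We make no claim about their convergence or about expansions at other roots of unity.

\section{Classical and quantum Y-seed mutations}
\subsection{Mutation sequences and their derivatives}
Let $\rf=\Q(y_1,\dots,y_n)$, and write $[a]_+=\max(a,0)$, entrywise for vectors. The mutation of a Y-seed $(B,Y)$ at $k$ changes the signs of the $k$-th row and column of $B$, and adds $[B_{ik}]_+[B_{kj}]_+-[-B_{ik}]_+[-B_{kj}]_+$ to each other entry $B_{ij}$. It transforms $Y$ by
\[
Y_k\mapsto Y_k^{-1},\qquad Y_i\mapsto Y_iY_k^{[B_{ki}]_+}(1+Y_k)^{-B_{ki}}\quad(i\ne k).
\]
A permutation acts by $\nu(Y)_{\nu(i)}=Y_i$, and similarly on $B$ and $D$. We denote its matrix by $P_\nu$. Permutations between mutations, as allowed in~\cite{Miz}, can be moved to the end by relabeling. This changes neither the cluster transformation, nor the $z_{t,\pm}$, nor the mutation network. We write $\gamma\delta$ for $\gamma$ followed by $\delta$.

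Fix $\gamma=(B,m,\nu)$, with intermediate seeds $(B(t),Y(t))$. It is a \emph{mutation loop} if $\nu(B(T))=B$ and $\nu(D)=D$. Put
\[
\Omega(t)=DB(t),\quad b_t=\bigl(B_{m_ti}(t-1)\bigr)_{i},\quad
K_t=\Bigl(\frac{\partial\log Y_i(t)}{\partial\log y_j}\Bigr)_{i,j},\quad \ell_t=K_{t-1}^\tp e_{m_t}.
\]
All vectors are columns, and $\ell_t$ is the logarithmic gradient of $Y_{m_t}(t-1)$. We write $K$ for $K_\gamma=P_\nu K_T$. Differentiating the mutation rule gives $K_t=G_tK_{t-1}$, where
\begin{equation}\label{eq:G}
G_t=I+\bigl([b_t]_+-z_{t,+}b_t-2e_{m_t}\bigr)e_{m_t}^\tp .
\end{equation}
In particular $\det K=\pm1$.

\begin{lemma}\label{lem:poisson}
We have $K_t\Omega K_t^\tp=\Omega(t)$ and $d_{m_t}b_t=-K_t\Omega\ell_t$.
\end{lemma}
\begin{proof}
Put $k=m_t$, so that $d_kb_t=-\Omega(t-1)e_k$ and $(b_t)_k=0$. Let $G_t^0$ be the value of $G_t$ at $z_{t,+}=0$. Then $G_t=G_t^0(I-z_{t,+}b_te_k^\tp)$. The second factor is a transvection preserving $\Omega(t-1)$, and $G_t^0\Omega(t-1)(G_t^0)^\tp=\Omega(t)$ is the rule of matrix mutation. This proves the first identity. For the second, $K_t\Omega\ell_t=G_t\Omega(t-1)e_k=-d_kG_tb_t=-d_kb_t$.
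\end{proof}

\subsection{Quantum Y-seeds}
The quantum torus is the $\Q[q^{\pm1}]$-algebra generated by $\qY_1^{\pm1},\dots,\qY_n^{\pm1}$ with $\qY_i\qY_j=q^{-2\Omega_{ij}}\qY_j\qY_i$. Quantum mutations~\cite{FG} take place in its skew field of fractions. The mutation at $k$ sends $\qY_k$ to $\qY_k^{-1}$ and, for $i\neq k$,
\begin{equation}\label{eq:quantum mutation}
\qY_i\mapsto q_k^{-b[b]_+}\,\qY_i\qY_k^{[b]_+}\prod_{j=1}^{|b|}\bigl(1+q_k^{-\sgn(b)(2j-1)}\qY_k\bigr)^{-\sgn(b)},
\end{equation}
where $b=B_{ki}$ and $q_k=q^{d_k}$.

The \emph{principal extension} of $(B,D)$ is
\[
\widetilde B=\begin{pmatrix}B&-I\\I&0\end{pmatrix},\qquad \widetilde D=\begin{pmatrix}D&0\\0&D\end{pmatrix}.
\]
The matrix $\widetilde\Omega=\widetilde D\widetilde B$ is invertible. Put $\widetilde\gamma=(\widetilde B,m,\nu)$, where $\nu$ fixes the new indices. We use the following three known results.

\begin{theorem}\label{thm:known}
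\leavevmode
\begin{enumerate}
\item[(a)] As $y_1=\dots=y_n\to+0$, the function $z_{t,+}$ tends to $0$ if the $t$-th tropical sign is positive, and to $1$ if it is negative.
\item[(b)] If $\gamma$ and $\gamma'$ start from the same $(B,D)$ and $\mu_\gamma=\mu_{\gamma'}$, then $\widetilde\gamma$ and $\widetilde\gamma'$ have the same final quantum Y-variables.
\item[(c)] Each final quantum Y-variable of $\widetilde\gamma$ is a product of integer powers of elements of the quantum torus, each of which specializes at $q=1$ to a Laurent monomial times one of $1,F_1,\dots,F_n$.
\end{enumerate}
\end{theorem}

The tropical sign in (a) is the sign of the $c$-vector of $Y_{m_t}(t-1)$. This part follows from sign coherence~\cite{GHKK}; see \cite[Section 5.2]{Miz}. Part (b) combines the synchronicity of $x$- and $y$-variables~\cite{NakS}, the extension theorem for periods (\cite{NakP}, \cite[Theorem 3.2]{LL}), and quantum synchronicity (\cite[Lemma 2.22]{FG}, \cite[Theorem 12.2]{NakD}). Part (c) is the quantum Laurent phenomenon~\cite{BZ} together with the separation formula~\cite{FZ4}. Indeed, the quantum Y-variables of a seed are the monomials in its quantum cluster variables given by the columns of its exchange matrix~\cite{FG,NakD}, and the two initial quantum tori coincide because $\det\widetilde B=1$.

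\section{Weighted mutation networks}
\subsection{Neumann--Zagier matrices with a parameter}
Consider the weighted directed graph with vertices $(i,t)$, for $1\le i\le n$ and $0\le t\le T$, and arrows
\[
(i,t-1)\xrightarrow{\ 1\ }(i,t)\quad(i\ne m_t),\qquad (i,T)\xrightarrow{\ s\ }(\nu(i),0).
\]
Its components are paths and cycles, and they are the black vertices of the mutation network of~\cite{TY,Miz}. There are $T$ paths, and the $r$-th ends at $(m_r,r-1)$. The cycles correspond to the cycles $c$ of $\nu$ containing no $m_t$, and have weight $s^{|c|}$. If $(i,t)$ lies on the $r$-th path, let $w(i,t)\in\Z[s]^T$ be $e_r$ times the product of the weights from $(i,t)$ to the end of that path. Otherwise put $w(i,t)=0$.

\begin{definition}\label{def:NZ}
The matrix $A_\pm(s)$ is the $T\times T$ matrix whose $t$-th column is
\[
e_t+w(m_t,t)-\sum_{i=1}^n[\pm(b_t)_i]_+\,w(i,t).
\]
\end{definition}

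If $\gamma$ is fully mutated, then $A_\pm(1)=A_\pm$ by \cite[Lemmas 3.5 and 3.6]{Miz}.

\subsection{The characteristic polynomial and the propagator}
Put
\[
\Gamma=(I-sK)^{-1}-\tfrac12I .
\]
The next proof adapts the block matrix argument of~\cite{Miz}. We need the inverse of the block matrix as well as its determinant.

\begin{proposition}\label{prop:linear}
For every mutation sequence,
\begin{gather}
\det(I-sK)=\chi_\gamma(s)\det\Delta_\gamma(s),\label{eq:charpoly}\\
\Pi_\gamma(s)_{tr}=\ell_t^\tp\bigl(\Gamma+\tfrac12\sgn(t-r)I\bigr)\Omega\ell_r.\label{eq:propagator}
\end{gather}
\end{proposition}
\begin{proof}
On tuples $\xi=(\xi(0),\dots,\xi(T))$ of vectors in $\rf(s)^n$, define
\[
(\mathcal L\xi)(0)=\xi(0)-sP_\nu\xi(T),\qquad(\mathcal L\xi)(t)=\xi(t)-G_t\xi(t-1)\quad(t\ge1).
\]
Eliminating $\xi(1),\dots,\xi(T)$ gives $\det\mathcal L=\det(I-sK)$.

We may also write $\mathcal L=I-\alpha-C\pi$. Here $\alpha$ sends the basis vector of a vertex to that of its successor times the weight of the arrow, and to $0$ if there is no successor. The map $\pi$ is given by $\pi\xi=(\xi_{m_t}(t-1))_{t}$. The $t$-th column of $C$ is supported at level $t$, where it equals
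\[
G_te_{m_t}=-e_{m_t}+z_{t,-}[b_t]_++z_{t,+}[-b_t]_+ .
\]
The description of the graph shows that $\det(I-\alpha)=\chi_\gamma(s)$, and that the columns of $w=\pi(I-\alpha)^{-1}$ are the vectors $w(i,t)$. Therefore $I-wC=\Delta_\gamma(s)$, and
\[
\det\mathcal L=\chi_\gamma(s)\det\bigl(I-(I-\alpha)^{-1}C\pi\bigr)=\chi_\gamma(s)\det(I-wC).
\]
This proves \eqref{eq:charpoly}. In particular $\Delta_\gamma(s)$ is invertible over $\rf(s)$.

Next, $w\mathcal L=\pi-wC\pi=\Delta_\gamma(s)\pi$. Let $\zeta$ be equal to $-d_{m_r}b_r$ at level $r$ and to $0$ at the other levels. Then $w\zeta$ is $d_{m_r}$ times the $r$-th column of $A_+(s)-A_-(s)$. Hence the $r$-th column of $\Pi_\gamma(s)$ is $\pi\xi$, where $\mathcal L\xi=\zeta$. By Lemma~\ref{lem:poisson}, $\zeta(r)=K_r\Omega\ell_r$, so
\[
\xi(t)=\begin{cases}K_t\,\xi(0)&(t<r),\\K_t(\xi(0)+\Omega\ell_r)&(t\ge r).\end{cases}
\]
The equation at level $0$ is $\xi(0)=sK(\xi(0)+\Omega\ell_r)$, whose solution is $\xi(0)=(\Gamma-\frac12I)\Omega\ell_r$. Taking the $m_t$-th entry of $\xi(t-1)$ gives \eqref{eq:propagator}. For $t=r$ we use $\ell_r^\tp\Omega\ell_r=0$.
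\end{proof}

\section{Quantum Jacobian}
\subsection{The formal Weyl algebra}
Give $x_1,\dots,x_n$ degree $1$ and $\hbar$ degree $2$. Let $W(\Omega)$ consist of the series $\sum_{j\ge j_0}g_j$, where $g_j\in\rf[x,\hbar^{\pm1}]$ is homogeneous of degree $j$. It carries the usual commutative product, written by juxtaposition, and the associative Moyal product
\[
(g\star g')(x)=e^{-\frac\hbar2\partial_x^\tp\Omega\partial_{x'}}g(x)g'(x')\big|_{x'=x}.
\]
Both products respect the degree, and they agree on functions of a single linear form. Commutators and $\Ad$ refer to $\star$. We have
\begin{equation}\label{eq:exp product}
e^{a\cdot x}\star e^{b\cdot x}=e^{-\frac\hbar2a^\tp\Omega b}\,e^{(a+b)\cdot x}.
\end{equation}
Left and right multiplication by $\ell\cdot x$ are, respectively, the operators
\begin{equation}\label{eq:left right}
\ell\cdot x+\tfrac\hbar2(\Omega\ell)\cdot\partial_x,\qquad \ell\cdot x-\tfrac\hbar2(\Omega\ell)\cdot\partial_x .
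\end{equation}
For a matrix $G$, the substitution $(G^*g)(x)=g(Gx)$ is a homomorphism from $W(G\Omega G^\tp)$ to $W(\Omega)$.

The elements $1+(\text{terms of positive degree})$ form a group under $\star$. Every term in the exponent of \eqref{eq:psi} has positive degree when $\deg u=1$, so this group contains
\[
U_\gamma=\psi_1(\ell_1\cdot x)\star\dots\star\psi_T(\ell_T\cdot x).
\]
For the same reason, each power of $\hbar$ on the right-hand sides of \eqref{eq:main} and \eqref{eq:Phi} receives only finitely many contributions.

\subsection{Taylor expansion of quantum mutations}
The subalgebra $\rf[[x,\hbar]]$ of $W(\Omega)$ is $\hbar$-adically complete and $\hbar$-torsion-free, and its quotient by $\hbar$ is $\rf[[x]]$. It is therefore a Noetherian domain and has a skew field of fractions. The assignments $q\mapsto e^{\hbar/2}$ and $\qY_i\mapsto y_ie^{x_i}$ embed the quantum torus in it, and this embedding extends to the skew fields. Every factor inverted in \eqref{eq:quantum mutation} has nonzero constant term. By induction, all quantum Y-variables thus lie in $\rf[[x,\hbar]]$, and their constant terms are the classical Y-variables.

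\begin{proposition}\label{prop:jacobian}
There is a unique continuous $\rf[[\hbar]]$-algebra homomorphism
\[
\varphi_\gamma\colon W(K\Omega K^\tp)\to W(\Omega)
\]
sending $\mu_i(y)e^{x_i}$ to the $i$-th final quantum Y-variable for every $i$. It is given by
\[
\varphi_\gamma=\Ad(U_\gamma)\circ K^* .
\]
\end{proposition}
\begin{proof}
The image of $x_i$ is the $\star$-logarithm of the image of $e^{x_i}$, which gives uniqueness. The formula is a local form of the decomposition of quantum mutations in~\cite{FG}. The map $\Ad(U_\gamma)\circ K^*$ equals $\varphi_1\circ\dots\circ\varphi_T\circ P_\nu^*$, where $\varphi_t=\Ad(\psi_t(x_{m_t}))\circ G_t^*$. So it suffices to treat one mutation. Drop the index $t$, and put $k=m_t$ and $z=z_{t,+}$.

Put $f(u)=-\Li_2(-Y_ke^u)$. Then $f'(u)=\log(1+Y_ke^u)$, and $f^{(j)}(0)=f_j(z)$ for $j\ge2$. As formal series,
\[
\log\psi(u)=\frac{\partial_u}{2\sinh(h\partial_u/2)}f(u)-\frac{f(0)+f'(0)u+zu^2/2}{h}.
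\]
Consequently
\begin{equation}\label{eq:difference}
\frac{\psi(u+h/2)}{\psi(u-h/2)}=e^{-zu}\,\frac{1+Y_ke^u}{1+Y_k}.
\end{equation}

The map $\varphi_t$ sends $Y_k^{-1}e^{x_k}$ to $Y_k^{-1}e^{-x_k}$, as required. For $i\ne k$, put $b=B_{ki}$ and $a=e_i+([b]_+-zb)e_k$, so that $G^*e^{x_i}=e^{a\cdot x}$. For any $g$ we have
\[
e^{a\cdot x}\star g(x_k)=e^{a\cdot x}g(x_k+hb/2),\qquad g(x_k)\star e^{a\cdot x}=e^{a\cdot x}g(x_k-hb/2).
\]
Hence $\varphi_t(e^{x_i})=e^{a\cdot x}\star\bigl(\psi(x_k-hb)/\psi(x_k)\bigr)$. By \eqref{eq:difference}, this equals
\[
(1+Y_k)^b\,e^{a\cdot x}\star e^{zb(x_k-hb/2)}\star\prod_{j=1}^{|b|}\bigl(1+q_k^{-\sgn(b)(2j-1)}Y_ke^{x_k}\bigr)^{-\sgn(b)}.
\]
Moreover,
\[
e^{a\cdot x}\star e^{zb(x_k-hb/2)}=e^{x_i+[b]_+x_k}=q_k^{-b[b]_+}e^{x_i}\star e^{[b]_+x_k}.
\]
Multiplying by the mutated classical variable $Y_iY_k^{[b]_+}(1+Y_k)^{-b}$ gives \eqref{eq:quantum mutation}.
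\end{proof}

\subsection{The trace formula}
We define $\Tr_s$ for other operators by the sum in \eqref{eq:trace def}. The following lemma is a form of MacMahon's master theorem.

\begin{lemma}\label{lem:macmahon}
As power series in $s$ and in the entries of the vectors $a$ and $b$,
\[
\Tr_s\bigl(e^{a\cdot x+b\cdot\partial_x}K^*\bigr)=\frac{e^{a^\tp\Gamma b}}{\det(I-sK)}.
\]
\end{lemma}
\begin{proof}
The coefficients on both sides are polynomials in the entries of $K$, and both sides are invariant under linear changes of coordinates. By density we may take $K$ diagonal, and then $n=1$. In this case $e^{ax+b\partial_x}=e^{ab/2}e^{ax}e^{b\partial_x}$, and
\[
\sum_{j\ge0}(sK)^j[x^j]\,e^{ax}(x+b)^j=\sum_{k\ge0}\frac{(ab)^k}{k!}\sum_{j\ge k}\binom jk(sK)^j=\frac{e^{ab\,sK/(1-sK)}}{1-sK}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:trace}
The identity \eqref{eq:main} holds in $\rf[[s,\hbar]]$ for every mutation sequence.
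\end{theorem}
\begin{proof}
Let $\hat u_t$ and $\hat v_t$ be left and right multiplication by $\ell_t\cdot x$. These two operators commute. By Proposition~\ref{prop:jacobian},
\[
\varphi_\gamma=\frac{\psi_1(\hat u_1)}{\psi_1(\hat v_1)}\cdots\frac{\psi_T(\hat u_T)}{\psi_T(\hat v_T)}\,K^*.
\]
For a polynomial $g(u,v)$, define $g(\hat u,\hat v)$ by ordering the factors so that $t$ increases from left to right. We claim that
\begin{equation}\label{eq:wick}
\det(I-sK)\Tr_s\bigl(g(\hat u,\hat v)K^*\bigr)=e^{\frac\hbar2(\partial_u+\partial_v)^\tp\Pi_\gamma(s)(\partial_u-\partial_v)}g\big|_{u=v=0}.
\end{equation}
It suffices to check this on the generating series $g=e^{p\cdot u+p'\cdot v}$. By \eqref{eq:left right}, we have $p_t\hat u_t+p_t'\hat v_t=\mathbf a_t\cdot x+\mathbf b_t\cdot\partial_x$, where
\[
\mathbf a_t=(p_t+p_t')\ell_t,\qquad \mathbf b_t=\tfrac\hbar2(p_t-p_t')\Omega\ell_t .
\]
The commutators of these operators are scalars, so
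\[
g(\hat u,\hat v)=\exp\Bigl(\frac12\sum_{t,r}\sgn(t-r)\,\mathbf a_t\cdot\mathbf b_r\Bigr)\exp\Bigl(\sum_t(\mathbf a_t\cdot x+\mathbf b_t\cdot\partial_x)\Bigr).
\]
By Lemma~\ref{lem:macmahon} and \eqref{eq:propagator}, the left-hand side of \eqref{eq:wick} is
\[
\exp\Bigl(\sum_{t,r}\mathbf a_t^\tp\bigl(\Gamma+\tfrac12\sgn(t-r)I\bigr)\mathbf b_r\Bigr)=\exp\Bigl(\frac\hbar2(p+p')^\tp\Pi_\gamma(s)(p-p')\Bigr).
\]
This proves the claim.

Apply \eqref{eq:wick} to the homogeneous components of $\prod_t\psi_t(u_t)/\psi_t(v_t)$, which are polynomials over $\rf[\hbar^{\pm1}]$. On both sides, the component of degree $j$ contributes a multiple of $\hbar^{j/2}$ if $j$ is even, and $0$ if $j$ is odd. We may therefore sum over $j$. The theorem now follows from \eqref{eq:charpoly}.
\end{proof}

\section{The $y\to0$ limit and invariance}
For an $n\times n$ matrix $\Sigma$, put $\langle g\rangle_\Sigma=e^{\frac\hbar2\partial_x^\tp\Sigma\partial_x}g|_{x=0}$. The next lemma reduces the study of $\Phi_\gamma$ to that of $U_\gamma$.

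\begin{lemma}\label{lem:half}
We have $\Phi_\gamma=\langle U_\gamma\rangle_{\Gamma\Omega}$.
\end{lemma}
\begin{proof}
By \eqref{eq:exp product} and \eqref{eq:propagator},
\begin{align*}
\bigl\langle e^{p_1\ell_1\cdot x}\star\dots\star e^{p_T\ell_T\cdot x}\bigr\rangle_{\Gamma\Omega}
&=\exp\Bigl(\frac\hbar2\sum_{t,r}p_tp_r\ell_t^\tp\Gamma\Omega\ell_r-\frac\hbar2\sum_{t<r}p_tp_r\ell_t^\tp\Omega\ell_r\Bigr)\\
&=\exp\Bigl(\frac\hbar2p^\tp\Pi_\gamma(s)p\Bigr).
\end{align*}
As in the previous proof, we pass from $e^{p\cdot u}$ to polynomials and then to $\prod_t\psi_t(u_t)$.
\end{proof}

\subsection{A differential equation}
Let $\theta_i=y_i\,\partial/\partial y_i$ act on coefficients, and put $\nabla_i=\theta_i-\partial/\partial x_i$. This is a derivation of both products. The $\nabla_i$ form Fedosov's connection~\cite{Fed} in the coordinates $\log y_i$.

\begin{lemma}\label{lem:flat}
For each $i$, the element $U_\gamma^{-1}\star\nabla_iU_\gamma$ is homogeneous of degree $0$.
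\end{lemma}
\begin{proof}
Fix $i$, and put
\[
\kappa_t=(\ell_t)_i\,z_{t,+}z_{t,-},\qquad \rho_t=-\frac{\kappa_t(\ell_t\cdot x)^2}{2h_t},\qquad Q_t=\rho_1+\dots+\rho_t .
\]
If $Q$ is quadratic in $x$, then $[Q,g]=-\hbar(\partial_xQ)^\tp\Omega\,\partial_xg$. Thus $[Q,\,\cdot\,]$ is a vector field. Lemma~\ref{lem:poisson} and \eqref{eq:G} give, entry by entry,
\[
[\rho_t,K_tx]=\kappa_t(\ell_t\cdot x)\,b_t=-(\theta_iG_t)K_{t-1}x .
\]
Since $K_t=G_tK_{t-1}$, induction on $t$ yields $[Q_t,K_tx]=-(\theta_iK_t)x$. In particular,
\begin{equation}\label{eq:Q}
[Q_{t-1},\ell_t\cdot x]=-(\theta_i\ell_t)\cdot x .
\end{equation}

We have $\theta_if_k(z_{t,+})=(\ell_t)_if_{k+1}(z_{t,+})$. So when $\theta_i-(\ell_t)_i\partial_u$ is applied to the exponent in \eqref{eq:psi}, all terms cancel except $-\kappa_tu^2/(2h_t)$. For $E_t=\psi_t(\ell_t\cdot x)$, the chain rule and \eqref{eq:Q} now give
\begin{align*}
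\nabla_iE_t&=\rho_tE_t+\bigl((\theta_i\ell_t)\cdot x\bigr)\psi_t'(\ell_t\cdot x)\\
&=E_t\star\rho_t-[Q_{t-1},E_t]=E_t\star Q_t-Q_{t-1}\star E_t .
\end{align*}
The Leibniz rule for $U_\gamma=E_1\star\dots\star E_T$ telescopes to $\nabla_iU_\gamma=U_\gamma\star Q_T$, and $Q_T$ has degree $0$.
\end{proof}

\subsection{Invariance to all orders}
\begin{theorem}\label{thm:invariance}
If $\gamma$ and $\gamma'$ start from the same $(B,D)$ and $\mu_\gamma=\mu_{\gamma'}$, then
\[
e^{N_\gamma\hbar/24}U_\gamma=e^{N_{\gamma'}\hbar/24}U_{\gamma'},\qquad e^{N_\gamma\hbar/24}\Phi_\gamma=e^{N_{\gamma'}\hbar/24}\Phi_{\gamma'}.
\]
\end{theorem}
\begin{proof}
Passing to $\widetilde\gamma$ leaves the $z_{t,\pm}$ unchanged and pads the vectors $\ell_t$ with zeros. Hence $U_{\widetilde\gamma}=U_\gamma$ under the inclusion $W(\Omega)\subset W(\widetilde\Omega)$, and likewise for $\gamma'$. By Theorem~\ref{thm:known}(b) and Proposition~\ref{prop:jacobian}, $\varphi_{\widetilde\gamma}=\varphi_{\widetilde\gamma'}$. Their linear parts agree, so $\Ad(U_\gamma)=\Ad(U_{\gamma'})$ on $W(\widetilde\Omega)$. Thus $c=U_\gamma^{-1}\star U_{\gamma'}$ satisfies
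\[
0=[c,x_i]=\hbar(\widetilde\Omega\,\partial_xc)_i\qquad(1\le i\le2n).
\]
Since $\widetilde\Omega$ is invertible, $c$ does not involve $x$. So $c\in1+\hbar\rf[[\hbar]]$.

It follows that
\[
c^{-1}\theta_ic=U_{\gamma'}^{-1}\star\nabla_iU_{\gamma'}-U_\gamma^{-1}\star\nabla_iU_\gamma .
\]
The left-hand side has only terms of positive degree, and the right-hand side has degree $0$ by Lemma~\ref{lem:flat}. Both sides therefore vanish, and $c$ is independent of $y$.

We compute $c$ by letting $y\to0$. The coefficients of $U_\gamma$ are polynomials in the $z_{t,+}$, which tend to $0$ or $1$ by Theorem~\ref{thm:known}(a). At these values $f_k=0$ for all $k\ge3$, so $\psi_t=e^{-h_tz_{t,+}/24}$. Hence $U_\gamma\to e^{-N_\gamma\hbar/24}$ coefficientwise, and $c=e^{(N_\gamma-N_{\gamma'})\hbar/24}$. This proves the first identity. The second follows from Lemma~\ref{lem:half}, because $\Gamma$ depends only on $\mu_\gamma$.
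\end{proof}

\subsection{Cancellation of poles}
The functions $z_{t,\pm}$ have poles coming from the intermediate seeds. Only those of the final seed survive in $U_\gamma$. Put $R=\Q[y^{\pm1},F_1^{-1},\dots,F_n^{-1}]$.

\begin{proposition}\label{prop:poles}
The functions $\mu_i^{\pm1}$, the entries of $K$ and the coefficients of $U_\gamma$ belong to $R$. The coefficient of $\hbar^j$ in $\Phi_\gamma$ belongs to $\det(I-sK)^{-3j}R[s]$.
\end{proposition}
\begin{proof}
We work with $\widetilde\gamma$ and adjoin $y_{n+1}^{\pm1},\dots,y_{2n}^{\pm1}$ to $R$. This is harmless, since the objects in the statement do not involve these variables. By Theorem~\ref{thm:known}(c), the final quantum Y-variables are units of $R[[x,\hbar]]$. Their constant terms $\mu_i$ are then units of $R$, and $\varphi_{\widetilde\gamma}(x_i)\in R[[x,\hbar]]$. In particular $K_{\widetilde\gamma}$ has entries in $R$. As its determinant is $\pm1$, we obtain $\Ad(U_\gamma)x_i\in R[[x,\hbar]]$ for $1\le i\le 2n$.

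Write the $\star$-logarithm of $U_\gamma$ as $g+c$, where $c$ is the part not involving $x$. Let $g_j$ be the component of $g$ of degree $j\ge1$. The component of $\Ad(U_\gamma)x_i$ of degree $j+1$ is $\hbar(\widetilde\Omega\,\partial_xg_j)_i$ plus a rational combination of iterated commutators of $g_1,\dots,g_{j-1}$ with $x_i$. By induction, $g$ has coefficients in $R$, and so does its $\star$-exponential $U'$.

By Lemma~\ref{lem:flat}, $-\theta_ic$ is the part of positive degree of $U'^{-1}\star\nabla_iU'$. It therefore has coefficients in $R$. If a rational function has a pole along a hypersurface, then so does one of its partial derivatives. Hence $c$ has coefficients in $R$, and so does $U_\gamma=U'e^c$.

Finally, the component of $U_\gamma$ of degree $2j$ has degree at most $6j$ in $x$. Its contribution in Lemma~\ref{lem:half} thus has degree at most $3j$ in the entries of $\Gamma$.
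\end{proof}

In particular $\mu_\gamma$, $K$ and $U_\gamma$ can be evaluated at every admissible point, even when some $z_{t,\pm}$ is undefined there. By the recursion for $F$-polynomials~\cite{FZ4}, each $F_i$ is a Laurent monomial in $y$ and the $z_{t,-}$. So the fixed points arising from the gluing equations in \cite[Proposition 3.8]{Miz} are admissible.

\section{Mutation loops}
\subsection{Specialization at $s=1$}
Let $\gamma$ be a mutation loop. Then $K\Omega K^\tp=\Omega$, so $K$ preserves the image $L$ of $\Omega$, and
\[
\Sigma(s):=\Gamma\Omega=\bigl((I-sK|_L)^{-1}-\tfrac12I\bigr)\Omega .
\]
Using $\Omega K^\tp=K^{-1}\Omega$ and $\Gamma=\frac12(I+sK)(I-sK)^{-1}$, we obtain
\begin{equation}\label{eq:Sigma}
\Sigma(s)^\tp=\Sigma(s^{-1}),\qquad K\Sigma(s)K^\tp=\Sigma(s).
\end{equation}

\begin{corollary}\label{cor:factor}
Suppose that $\det(I-K|_L)\neq0$ in $\rf$. Then each coefficient of $\hbar^j$ in $\det(I-sK)\Tr_s\varphi_\gamma$ is a rational function of $s$ that is regular at $s=1$, and
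\[
\bigl(\det(I-sK)\Tr_s\varphi_\gamma\bigr)\big|_{s=1}=\Phi_\gamma(y,1,\hbar)\,\Phi_\gamma(y,1,-\hbar).
\]
\end{corollary}
\begin{proof}
By \eqref{eq:propagator} and \eqref{eq:Sigma}, $\Pi_\gamma(s)$ is regular at $s=1$ and $\Pi=\Pi_\gamma(1)$ is symmetric. The exponent in \eqref{eq:main} becomes $\frac\hbar2(\partial_u^\tp\Pi\partial_u-\partial_v^\tp\Pi\partial_v)$. Since $\log\psi_t$ is odd in $\hbar$, replacing $\hbar$ by $-\hbar$ turns $\psi_t$ into $1/\psi_t$.
\end{proof}

\subsection{Conjugation and loops of finite order}
Let $\eta$ be a nondegenerate fixed point. Then $\Sigma(s)$ is regular at $(y,s)=(\eta,1)$; denote its value by $\Sigma$. In this subsection we work in the Weyl algebra over $\CC$, and evaluate $K$ and $U_\gamma$ at $\eta$. By Lemma~\ref{lem:half} and Proposition~\ref{prop:poles}, the series $\Phi_\gamma(\eta,1,\hbar)=\langle U_\gamma\rangle_\Sigma$ is defined.

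\begin{lemma}\label{lem:cyclic}
We have $\langle g\star g'\rangle_\Sigma=\langle g'\star K^*g\rangle_\Sigma$. In particular, if $g$ is invertible, then $\langle g^{-1}\star g'\star K^*g\rangle_\Sigma=\langle g'\rangle_\Sigma$.
\end{lemma}
\begin{proof}
Put $\Sigma_\pm=\Sigma\pm\Omega/2$. Then $\Sigma_-=K\Sigma_+$ and $\Sigma_-^\tp=\Sigma_+$. By \eqref{eq:exp product},
\[
\langle e^{a\cdot x}\star e^{b\cdot x}\rangle_\Sigma=\exp\bigl(\tfrac\hbar2a^\tp\Sigma a+\tfrac\hbar2b^\tp\Sigma b+\hbar\,a^\tp\Sigma_-b\bigr).
\]
This is unchanged by $(a,b)\mapsto(b,K^\tp a)$, because $K\Sigma K^\tp=\Sigma$ and $b^\tp\Sigma_-K^\tp a=a^\tp K\Sigma_+b=a^\tp\Sigma_-b$. The identity follows for polynomials, and then for series degree by degree.
\end{proof}

\begin{theorem}\label{thm:loops}
Let $\eta$ be a nondegenerate fixed point of a mutation loop $\gamma$.
\begin{enumerate}
\item Let $\delta$ be a mutation sequence from $(B,D)$ to $(B',D')$, and let $\gamma'$ be a loop at $(B',D')$ with $\mu_{\gamma'}\circ\mu_\delta=\mu_\delta\circ\mu_\gamma$. Suppose that $\eta$ is admissible for $\delta$ and that $\eta'=\mu_\delta(\eta)$ is admissible for $\gamma'$. Then $\eta'$ is a nondegenerate fixed point of $\gamma'$, and
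\[
\Phi_{\gamma'}(\eta',1,\hbar)=e^{(N_{\gamma\delta}-N_{\delta\gamma'})\hbar/24}\,\Phi_\gamma(\eta,1,\hbar).
\]
\item If $\mu_\gamma^M=\id$ for some $M\ge1$, then $\Phi_\gamma(\eta,1,\hbar)=e^{-c\hbar/24}$, where $c=N_{\gamma^M}/M$.
\end{enumerate}
\end{theorem}
\begin{proof}
For any two composable sequences, the chain rule gives
\begin{equation}\label{eq:cocycle}
U_{\gamma\delta}(y)=U_\gamma(y)\star K_\gamma(y)^*\,U_\delta(\mu_\gamma(y)).
\end{equation}

(1) Apply Theorem~\ref{thm:invariance} to $\gamma\delta$ and $\delta\gamma'$, and evaluate at $\eta$. With $G=K_\delta(\eta)$ and $g=U_\delta(\eta)$, equation \eqref{eq:cocycle} gives
\[
G^*U_{\gamma'}(\eta')=e^{(N_{\gamma\delta}-N_{\delta\gamma'})\hbar/24}\;g^{-1}\star U_\gamma\star K^*g .
\]
The point $\eta'$ is fixed, $K_{\gamma'}(\eta')=GKG^{-1}$, and $D'B'=G\Omega G^\tp$. So $\eta'$ is nondegenerate, and its matrix $\Sigma'$ equals $G\Sigma G^\tp$. Hence $\Phi_{\gamma'}(\eta',1,\hbar)=\langle G^*U_{\gamma'}(\eta')\rangle_\Sigma$, and Lemma~\ref{lem:cyclic} proves the claim.

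(2) We use the averaging argument from Hilbert's Theorem 90. Put $V=e^{c\hbar/24}U_\gamma$, and define $V_0=1$ and $V_{j+1}=V\star K^*V_j$. By \eqref{eq:cocycle}, $V_M=e^{N_{\gamma^M}\hbar/24}U_{\gamma^M}(\eta)$. Theorem~\ref{thm:invariance}, applied to $\gamma^M$ and the empty sequence, shows that $V_M=1$. The element
\[
g=\frac1M(V_0+\dots+V_{M-1})
\]
has leading term $1$, so it is invertible, and it satisfies $V\star K^*g=g$. By Lemma~\ref{lem:cyclic}, $\langle V\rangle_\Sigma=\langle g^{-1}\star V\star K^*g\rangle_\Sigma=1$.
\end{proof}

\subsection{A Dynkin example and a surface example}
In both examples $D=I$.

\begin{example}\label{ex:A2}
Let $B=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$, $\gamma=(B,(1,2),\id)$ and $\gamma'=(B,(2,1,2),(1\;2))$, as in \cite[Example 4.5]{Miz}. Then $\mu_\gamma=\mu_{\gamma'}$ and $N_\gamma=N_{\gamma'}=0$. For $\gamma$, put $e=z_{1,+}+z_{2,+}$ and $p=z_{1,+}z_{2,+}$. We have $A_+(s)=(1+s)I$ and
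\[
A_-(s)=\begin{pmatrix}1+s&-s\\-1&1+s\end{pmatrix},\qquad
\Pi_\gamma(1)=\frac1{4-p}\begin{pmatrix}z_{2,+}&2\\2&z_{1,+}\end{pmatrix}.
\]
At $s=1$, the coefficient \eqref{eq:two loop} is
\begin{equation}\label{eq:A2}
\frac{e(p^2+14p-32)+p(5p^2-14p+16)}{12(4-p)^3}.
\end{equation}
At $y=(1,1)$ we have $e=7/6$ and $p=1/3$, and the value is $-1501/31944$. For $\gamma'$ at the same point, $(z_{t,+})_t=(1/2,1/3,1/4)$ and
\[
\Pi_{\gamma'}(1)=\frac3{11}\begin{pmatrix}1/2&-7/4&-5/3\\-7/4&5/8&-3/2\\-5/3&-3/2&2/3\end{pmatrix}.
\]
Formula \eqref{eq:two loop} again gives $-1501/31944$, as Theorem~\ref{thm:invariance} requires.

We also have $\mu_\gamma^5=\id$ and $N_{\gamma^5}=6$. At the fixed points with $z_{1,+}=z_{2,+}=(-1\pm\sqrt5)/2$, Theorem~\ref{thm:loops} gives $\Phi_\gamma=e^{-\hbar/20}$, and \eqref{eq:A2} does equal $-1/20$ there. The inverse loop has the same characteristic polynomial at these points, but its series is $e^{-\hbar/30}$. The ratio is not an integer power of $e^{\hbar/24}$, so the conjugacy invariant of Theorem~\ref{thm:loops} separates loops that the determinant does not.
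\end{example}

\begin{example}
The loop of the figure-eight knot complement \cite[Section 3.5]{Miz} has $B_{12}=B_{23}=B_{31}=2$, $m=(2,1)$ and $\nu=(3\;2\;1)$. Both sides of \eqref{eq:mizuno} vanish identically for this loop. Definition~\ref{def:NZ} gives
\[
A_+(s)=\begin{pmatrix}1-2s&s^2-2s\\s&1\end{pmatrix},\qquad
A_-(s)=\begin{pmatrix}1&s^2\\s-2&1-2s\end{pmatrix}.
\]
At the fixed point $\eta$ with $z_{1,-}=z_{2,-}=(1+\sqrt{-3})/2$, we find $\det\Delta_\gamma(s)=(1-s)(1-5s+s^2)$ and
\[
\Pi_\gamma(s)=\frac2{1-5s+s^2}\begin{pmatrix}s\sqrt{-3}&-s(1-s)\\1-s&s\sqrt{-3}\end{pmatrix}.
\]
The factor $1-s$ comes from $\CC^3/L$, since $y_1y_2y_3$ is preserved. So $\eta$ is nondegenerate, with $\det(I-K|_L)=-3$. Formula \eqref{eq:two loop} gives
\[
\Phi_\gamma(\eta,1,\hbar)=1+\Bigl(\frac{17\sqrt{-3}}{216}-\frac1{24}\Bigr)\hbar+O(\hbar^2).
\]
In contrast with loops of finite order, the coefficient of $\hbar$ is not rational.
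\end{example}

\end{document}
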